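\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\p}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QCH}{{\rm QCH}}
\newcommand{\dd}{{\mathbf d}}

\title[Pairs of subspaces and Chow groups]{Pairs of linear subspaces and a short proof of the Hirschowitz--Iyer theorem on Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C25, 14M10}
\keywords{Chow groups, complete intersections, strong planes}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirschowitz and Iyer which transfers the triviality of rational Chow groups from a complete intersection to a divisor of small degree. Their Hilbert schemes of fat planes and their maximal rank theorem are replaced by one dimension count, for pairs of linear subspaces. The proof reaches the same bound, needs no ordering of the degrees, and works in every characteristic.
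\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The triviality problem}

For a projective variety $Y$, put $\QCH_r(Y):={\rm CH}_r(Y)\otimes\Q$, and call this space \emph{trivial} if it has dimension one. For a smooth complete intersection of multidegree $\dd=(d_1,\dots,d_s)$ in $\p^n$, triviality is expected as soon as $n\ge r\max d_i+\sum d_i$ \cite[Conjecture 1.9]{Pa}. Roitman \cite{Ro} settled the case $r=0$. For arbitrary $r$, triviality was proved for larger $n$ by Paranjape \cite{Pa} and by Esnault, Levine and Viehweg \cite{ELV}. Hirschowitz and Iyer \cite{HI} improved these bounds, when one degree is large, by imposing the equations one at a time. Our purpose is to give a simpler proof of their main theorem.

\subsection{Strong planes}

Let $Y'\subset\p^n$ be a closed subvariety, and let $Y\subset Y'$ be a Cartier divisor defined by a section $f$ of $\OO_{Y'}(d)$, with $d\ge1$. Consider an $(r+1)$-plane $L'\subset Y'$ and a hyperplane $L=\{\ell=0\}$ of $L'$. We call $(L,L')$ a \emph{strong flag}, and $L$ a \emph{strong $r$-plane}, if
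\[
f|_{L'}=c\,\ell^{\,d}\quad\text{for some scalar $c$, possibly zero.}
\]
Equivalently, the set $L'\cap Y$ is $L$ or $L'$, which is the definition in \cite{HI}.

\subsection{The small step}

We keep the division of the argument into two statements made in \cite{HI}, and prove both from scratch. The first is \cite[Theorem 1.3]{HI}. It is proved in \S\ref{cycles}.

\begin{thm}\label{step}
Let $Y\subset Y'$ be as above. If each point of $Y$ lies on a strong $r$-plane, then intersection with $Y$ maps $\QCH_{r+1}(Y')$ onto $\QCH_r(Y)$.
\end{thm}

\subsection{The covering statement}

Following \cite{HI}, a \emph{pair of type $\dd$} in $\p^n$ consists of a union $Y'$ of irreducible components of a complete intersection of multidegree $(d_1,\dots,d_{s-1})$, and a Cartier divisor $Y\in|\OO_{Y'}(d_s)|$. For $s=1$ this means $Y'=\p^n$. We assume neither smoothness nor genericity, and the equation of $Y$ need not extend to $\p^n$. The second statement is proved in \S\S\ref{linear}--\ref{covering}.

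\begin{pro}\label{cover}
Let $r\ge0$, $s\ge1$, $n\ge r+s$ and $d_1,\dots,d_s\ge2$ be integers such that
\begin{equation}\label{bound}
(r+1)(n-r)\ \ge\ \sum_{i=1}^s\left(\binom{d_i+r+1}{r+1}-1\right).
\end{equation}
In the case $\dd=(2)$ of a single quadric, suppose also that $n\ge 2r+2$. Then, for every pair $Y\subset Y'$ of type $\dd$ in $\p^n$, each point of $Y$ lies on a strong $r$-plane.
\end{pro}

In \cite{HI} the bound is written $\rho+r\ge n-s$, where
\[
\rho=(r+2)(n-r)-\sum_{i=1}^s\binom{d_i+r+1}{r+1}.
\]
This is the same inequality as \eqref{bound}.

\subsection{The main theorem}

The two statements together give the result.

\begin{thm}\label{main}
Let $n,r,s,\dd$ be as in Proposition \ref{cover}, and let $Y\subset Y'$ be a pair of type $\dd$ in $\p^n$. Then the triviality of $\QCH_{r+1}(Y')$ implies that of $\QCH_r(Y)$.
\end{thm}

\begin{proof}
By Proposition \ref{cover} and Theorem \ref{step}, the space $\QCH_r(Y)$ is a quotient of $\QCH_{r+1}(Y')$. It is nonzero, because $\dim Y=n-s\ge r$ and an $r$-dimensional linear section of $Y$ has positive degree.
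\end{proof}

This is \cite[Theorem 1.5]{HI}, without the hypotheses made there that $d_1\le\dots\le d_{s-1}<d_s$ and that the characteristic is zero.

\subsection{The case of one quadric}

The proviso for $\dd=(2)$ is absent from the statement in \cite{HI}, but the proof there assumes $d_s\ge3$ (see \cite[\S5]{HI}). The proviso removes only values of $n$ and $r$ for which the statement is false. For example, a smooth quadric in $\p^5$ satisfies \eqref{bound} with $r=2$, and its two families of planes give $\QCH_2\simeq\Q^2$.

More generally, suppose that $n\le 2r+1$, and put $q:=n-r$. Then $\p^n$ contains a quadric $Y$ which is a cone, possibly with empty vertex, over a smooth quadric $Q\subset\p^{2q-1}$. The vertex has dimension less than $r$, and its complement is a vector bundle of rank $r-q+1$ over $Q$. Hence $\QCH_r(Y)\simeq\QCH_{q-1}(Q)\simeq\Q^2$.

\subsection{Earlier proofs and borrowed ideas}

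The only earlier proof of the Hirschowitz--Iyer theorem known to us is the original one. Most of it concerns the covering statement. It studies tangent spaces to flag-Hilbert schemes of fat planes, reduces to a maximal rank problem over a nonreduced ring, and solves that problem by a rank stratification and a convexity estimate. None of these steps is needed here. Our proof combines three ideas, each with precedents.

First, we deduce Theorem \ref{step} from one application of the projective bundle formula, in place of the filtration and descending induction of \cite{ELV,HI}. This adapts to strong planes an argument of Otwinowska \cite{Ot} for smooth hypersurfaces, in the form given to it by Fakhruddin \cite[Proposition 4.1]{Fa} for singular ones. In that argument, a covering by linear spaces is taken as an input.

Second, we obtain strong flags from ordinary linear spaces on the cyclic cover $t^d=f$. The model is the classical relation between the inflectional tangents of a plane cubic and the lines on the associated cyclic cubic surface. Passing to a variety of one dimension more is also the method of \cite{Ot}. This explains the coincidence, observed in \cite[\S1.7]{HI}, of the two bounds for $s=1$.

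Third, we need these linear spaces to exist (Proposition \ref{subspace}). That fact is classical: see Predonzan \cite{Pr}, Borcea \cite{Bo} and Debarre--Manivel \cite[Th\'eor\`eme 2.1]{DM}. But the proofs in \cite{Bo,DM} again solve a maximal rank problem, so quoting them would only move the difficulty. We prove it by comparing two estimates for the dimension of a fibre product. This is a geometric form of the second moment method, familiar for cliques in random graphs \cite{BE}. The same count of pairs of planes is used by Bastianelli, Ciliberto, Flamini and Supino \cite{BCFS} to prove uniqueness when the expected dimension is negative, and inequalities of the same form as ours occur in \cite{DM}. For isotropic subspaces of alternating maps, see the related incidence counts in \cite{CXY} and moment computations in \cite{Me}.

\subsection{The base field and conventions}

The field $k$ is algebraically closed, of any characteristic. Varieties are reduced and may be reducible; nilpotents would not change the Chow groups. We write $\p(V)$ for the space of lines in $V$. Apart from elementary facts, such as the theorem on the dimension of fibres, the proof uses only the three formulas recalled in the next section.

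\section{Cycles and strong planes}\label{cycles}

In this section we prove Theorem \ref{step}. Let $i:Y\to Y'$ be the inclusion, let $i^*:\QCH_{r+1}(Y')\to\QCH_r(Y)$ be intersection with $Y$, and put $h:=c_1(\OO_Y(1))$. The following formulas require no smoothness.

\begin{itemize}
\item[(a)] For $\beta\in\QCH_{r+1}(Y)$, one has $i^*i_*\beta=d\,h\cap\beta$ \cite[Proposition 2.6(c)]{Fu}.
\item[(b)] For a proper morphism $e:P\to Y$ and a cycle class $\alpha$ on $P$, one has $e_*(e^*h\cap\alpha)=h\cap e_*\alpha$ \cite[Proposition 2.5(c)]{Fu}.
\item[(c)] If $\pi:P\to F$ is the projectivization of a vector bundle of rank $r+1$, every class in $\QCH_r(P)$ has the form $\sum_{j=0}^r c_1(\OO_P(1))^j\cap\pi^*a_j$, with $a_j\in\QCH_j(F)$ \cite[Theorem 3.3(b)]{Fu}.
\end{itemize}

The strong flags form a projective variety $F$. Indeed, on the projective variety of all flags $L\subset L'$ with $L'\subset Y'$, the restrictions $f|_{L'}$ form a section of the vector bundle with fibres $H^0(\OO_{L'}(d))$. The set $F$ is the closed locus where this section lies in the line subbundle with fibres $k\,\ell^d$.

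Every strong flag satisfies
\begin{equation}\label{flag}
i^*[L']=d\,[L].
\end{equation}
If $L'\not\subset Y$, this holds because $f|_{L'}$ has divisor $dL$. If $L'\subset Y$, it follows from (a).

\begin{proof}[Proof of Theorem \ref{step}]
Let $\pi:P\to F$ be the $\p^r$-bundle with fibre $L$ over $(L,L')$, and let $e:P\to Y$ be the natural map, so that $\OO_P(1)=e^*\OO_Y(1)$. By hypothesis $e$ is surjective. Hence so is $e_*:\QCH_r(P)\to\QCH_r(Y)$: given an irreducible subvariety $Z\subset Y$, take a closed point of the fibre of $e$ over the generic point of $Z$; its closure in $P$ pushes forward to a positive multiple of $[Z]$.

By (c) and (b), any $z\in\QCH_r(Y)$ can therefore be written
\[
z=e_*\pi^*a_0+h\cap\beta,\qquad a_0\in\QCH_0(F),\quad \beta\in\QCH_{r+1}(Y).
\]
Write $a_0=\sum_\nu c_\nu[(L_\nu,L'_\nu)]$. Then $e_*\pi^*a_0=\sum_\nu c_\nu[L_\nu]$, and \eqref{flag} and (a) give
\[
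d\,z=i^*\Big(\sum_\nu c_\nu[L'_\nu]+i_*\beta\Big).\qedhere
\]
\end{proof}

\section{Existence of linear subspaces}\label{linear}

This section contains the dimension count. Put
\[
\varphi(u):=\sum_{i=1}^s\left(\binom{d_i+u}{d_i}-1\right).
\]
The $i$-th term is the number of nonconstant monomials of degree at most $d_i$ in $u$ variables.

\begin{pro}\label{subspace}
Let $W$ be a vector space of dimension $N$, and let $1\le m\le N$. Suppose that
\begin{equation}\label{all}
\varphi(u)\le u(N-2m+u)\qquad\text{for } u=0,1,\dots,m.
\end{equation}
Then any polynomials $g_1,\dots,g_s$ on $W$, with $\deg g_i\le d_i$ and $g_i(0)=0$, vanish on a common linear subspace of dimension $m$.
\end{pro}

\begin{proof}
Let $A$ be the vector space of all such tuples $g$, and let $a$ be its dimension. Let $G$ be the Grassmannian of $m$-dimensional subspaces of $W$, and set
\[
I:=\{(g,U)\in A\times G:\ g|_U=0\}.
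\]
This is a vector bundle of rank $a-\varphi(m)$ over $G$. So it is irreducible of dimension $a+\delta$, where $\delta:=m(N-m)-\varphi(m)$. Its image $B\subset A$ is closed, since $G$ is projective. Put $b:=\dim B$. We must show that $b\ge a$, and we do so by estimating in two ways the dimension of
\[
J:=I\times_A I=\{(g,U,U'):\ g|_U=0,\ g|_{U'}=0\}.
\]

The fibres of $I\to B$ have dimension at least $a+\delta-b$, and the fibres of $J\to B$ are their squares. Hence
\begin{equation}\label{lower}
\dim J\ \ge\ b+2(a+\delta-b)\ =\ (a+2\delta)+(a-b).
\end{equation}

Next let $J_u\subset J$ be the locus where $\dim(U\cap U')=u$. Choose first $U$, then $U\cap U'$ inside $U$, and then $U'$. This shows that the pairs $(U,U')$ in question form a variety of dimension at most
\[
m(N-m)+u(m-u)+(m-u)(N-m),
\]
which equals $2m(N-m)-u(N-2m+u)$. For one such pair, take coordinates on $W$ in which both $U$ and $U'$ are coordinate subspaces. A polynomial vanishes on a coordinate subspace exactly when it contains no monomial involving only the variables of that subspace. So vanishing on both $U$ and $U'$ amounts to the vanishing of $2\varphi(m)-\varphi(u)$ distinct coefficients of $g$. Therefore, by \eqref{all},
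\[
\dim J_u\ \le\ a+2\delta+\varphi(u)-u(N-2m+u)\ \le\ a+2\delta .
\]
Since $J$ is the union of $J_0,\dots,J_m$, comparison with \eqref{lower} gives $b\ge a$.
\end{proof}

It remains to check the inequalities in the case we need.

\begin{lemma}\label{numerical}
Under the assumptions of Proposition \ref{cover}, condition \eqref{all} holds for $N=n+1$ and $m=r+1$.
\end{lemma}

\begin{proof}
As $\varphi(0)=0$, we have to show that $\psi(u):=\varphi(u)/u-u$ is at most $N-2m$ for $1\le u\le m$. For $u=m$ this is \eqref{bound}. The identity
\[
\binom{d+u}{d}=(1+u)\Big(1+\frac u2\Big)\cdots\Big(1+\frac ud\Big)
\]
shows that $\varphi$ is a polynomial with nonnegative coefficients. To its coefficient of $u^2$, each $d_i=2$ contributes $\frac12$, and each $d_i\ge3$ contributes at least $\frac12+\frac13+\frac16=1$. So for $\dd\ne(2)$ the polynomial $\psi$ has nonnegative coefficients, and $\psi(u)\le\psi(m)\le N-2m$. For $\dd=(2)$ we have $\psi(u)=(3-u)/2\le1\le n-2r-1=N-2m$.
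\end{proof}

\section{Covering}\label{covering}

We now prove Proposition \ref{cover}, and keep its assumptions. Write $\p^n=\p(V)$ and $d:=d_s$. Let $f\in H^0(\OO_{Y'}(d))$ define $Y$, and let $X=\{f_1=\dots=f_{s-1}=0\}$ be the complete intersection of which $Y'$ is a union of components. Removing from $Y'$ the divisor $Y$ and the other components of $X$ leaves a dense open subset $\Omega\subset Y'$.

\begin{lemma}\label{general}
For each $y\in\Omega$ there is a strong flag $(L,L')$ with $y\in L'$.
\end{lemma}

Let us first see that the lemma suffices.

\begin{proof}[Proof of Proposition \ref{cover}]
The variety $F$ of strong flags is projective, so the union of the corresponding planes $L'$ is closed in $Y'$. It contains $\Omega$, hence it is all of $Y'$. Given $y\in Y$, we may thus choose a strong flag $(L,L')$ with $y\in L'$. If $L'\cap Y=L$, then $y\in L$. Otherwise $L'\subset Y$, and any hyperplane of $L'$ through $y$ is a strong $r$-plane.
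\end{proof}

\begin{proof}[Proof of Lemma \ref{general}]
View $f$ as a regular function, homogeneous of degree $d$, on the cone over $Y'$ in $V\setminus\{0\}$. Choose a vector $v$ above $y$ with $f(v)=1$.

There is a polynomial $\tilde f$ on $V$, of degree at most $d$, which agrees with $f$ on every linear subspace $E$ such that $y\in\p(E)\subset Y'$. If $f$ is the restriction of a form, take that form. In general, extend $f$ to a regular function near $v$ in $V$, and let $\tilde f$ be its power series at $v$, truncated after degree $d$. On such a subspace $E$, the difference $f-\tilde f$ is a polynomial of degree at most $d$ which vanishes to order greater than $d$ at $v$, so it is zero.

Write $V=kv\oplus H$. On the space $W:=H\oplus k$, of dimension $n+1$, consider the polynomials
\[
g_i(x,t):=f_i(v+x)\quad(i<s),\qquad g_s(x,t):=\tilde f(v+x)-(1+t)^d .
\]
They vanish at the origin, and $\deg g_i\le d_i$. By Proposition \ref{subspace} and Lemma \ref{numerical}, they vanish on a linear subspace $U\subset W$ of dimension $r+1$. Since $g_s(0,t)=1-(1+t)^d$ is not identically zero, $U$ does not contain the line $0\oplus k$. So $U$ is the graph of a linear form $\lambda$ on a subspace $U_0\subset H$ of dimension $r+1$.

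Put $E:=kv\oplus U_0$ and $L':=\p(E)$, an $(r+1)$-plane through $y$. The forms $f_1,\dots,f_{s-1}$ vanish on $v+U_0$, hence on $E$ by homogeneity. Thus $L'$ lies in a component of $X$ through $y$, and since $y\in\Omega$ we get $L'\subset Y'$. In particular $\tilde f=f$ on $E$.

Finally, define a nonzero linear form $\ell$ on $E$ by $\ell(cv+x):=c+\lambda(x)$. The vanishing of $g_s$ on $U$ says that $f=\ell^d$ on $v+U_0$, and hence on $E$ by homogeneity. With $L:=\{\ell=0\}$, the flag $(L,L')$ is strong.
\end{proof}

\end{document}
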